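\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{c_{\mathrm{F}}}
\newcommand{\cS}{c_{\mathrm{S}}}
\newcommand{\CF}{C_{\mathrm{F}}}

\title{On the Capacity of Queues with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the timing channel formed by a first-in-first-out queue with one server and i.i.d.\ service times, in continuous and in discrete time. We prove that, at every output rate, feedback strictly increases the capacity if and only if the service time is not a constant plus an exponential (in discrete time, geometric) random variable. This settles a conjecture going back to Anantharam and Verd\'u (1996), previously proved for bounded service times. On the way, we show that the operational capacity of the queue equals its stationary capacity and is attained by a stationary input.
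\end{abstract}

\section{Introduction}
A transmitter can convey information through the times at which it sends packets, and the noise then comes from random delays in the network. In~\cite{AV}, Anantharam and Verd\'u modeled these delays by a first-in-first-out (FIFO) queue with one server. They found the feedback capacity for every service distribution. They also found the capacity without feedback for exponential service, and showed that in this case the two coincide. In~\cite{BA}, Bedekar and Azizo\u{g}lu obtained the discrete-time counterpart, with geometric service.

For a general service distribution no single-letter formula for the capacity without feedback is known. It has been conjectured that feedback increases the capacity whenever the service time is not memoryless; the conjecture is stated in~\cite{ST}, where it is attributed to~\cite{AV}. In~\cite{AT}, Aptel and Tchamkerten gave a non-explicit sufficient condition for a strict increase, with examples that satisfy it. In~\cite{ST}, Sahasranand and Tchamkerten proved a strict increase for service times of bounded support. Both works compare full feedback with weaker forms of feedback. To our knowledge the conjecture has remained open for unbounded service times, which include the gamma, hyperexponential, lognormal and Pareto families.

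In this work we decide the question for every service distribution with finite mean and finite feedback capacity. The conjecture is true after one necessary correction: adding a constant to a memoryless service time gives another queue for which feedback is useless. There are no other exceptions.

Our starting point is the work of Li and Tan~\cite{LT} on a deletion channel followed by a finite-state channel. Building on~\cite{Dob,Fei}, they showed that its operational capacity equals its stationary capacity. Their method is to cut a transmission into blocks of length $n$, pay $O(\log n)$ for side information about each boundary, and shift the input by a random offset to make it stationary. We carry this method over to the queue. The duration of a block takes the place of its number of deletions, and the backlog takes the place of the channel state. We also show that the stationary capacity is attained. Consequently, if feedback is useless, then a single stationary input produces \emph{exactly} the i.i.d.\ departure process that is optimal with feedback.

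It remains to show that such an input exists only for the exceptional service times. This is a converse to Burke's theorem~\cite{Burke}. The classical converses (see~\cite{Daley}) concern renewal arrivals, whereas our arrivals may have arbitrary memory. We prove that the optimal departure density must be an exponential tilt of the service density. We then show that, for such a tilt, the Kuhn--Tucker conditions of the feedback problem force both densities to be exponential.

Section~\ref{model} defines the channel and its capacities, and Section~\ref{main} contains the results. Section~\ref{property} collects the lemmas that we need, with their proofs deferred to the appendices. The results are proved in Section~\ref{proof}.

\section{Problem Setting}\label{model}
Let $\T=[0,\infty)$ (continuous time) or $\T=\{0,1,2,\dots\}$ (discrete time), and let $dx$ denote Lebesgue or counting measure accordingly. Densities, the entropy $h(\cdot)$ and the words ``almost every'' refer to this measure. Logarithms are natural. We often use the bound $h(X)\le\log(e(1+\EE X))$, valid for every $\T$-valued $X$.

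The service times $S_1,S_2,\dots$ are i.i.d.\ copies of a $\T$-valued random variable $S$ with mean $m=1/\mu\in(0,\infty)$. We assume that $S$ has a density $f$ and that $h(S)$ is finite. In discrete time this is automatic. In continuous time, if it fails then $I(W;W+S)=\infty$ for an independent exponential $W$, and the feedback capacity in~\eqref{feedback} below is infinite.

An \emph{input} is a random nondecreasing sequence $A=(A_1,A_2,\dots)$ of arrival times in $\T$, independent of the service times.\footnote{Allowing simultaneous arrivals does not change the slotted model of~\cite{BA}. When $S\ge1$, they can be spread over consecutive slots without changing any departure.} The queue starts empty. The departure times $T_i$, idle times $W_i$ and interdeparture times $D_i$ are given by $T_0=0$ and
\[
T_i=\max(T_{i-1},A_i)+S_i,\qquad W_i=(A_i-T_{i-1})^+,\qquad D_i=T_i-T_{i-1}=W_i+S_i .
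\]
Since $W_i$ is a function of $A$ and $D_1^{i-1}$, whenever $\EE T_n<\infty$ we have
\begin{equation}\label{mi}
I(A;D_1^n)=h(D_1^n)-nh(S).
\end{equation}

\begin{defi}
An \emph{$(n,M,\beta,\eps)$-code} consists of $M$ equiprobable arrival vectors of length $n$ and a decoder that observes $T_1^n$, such that $\EE T_n\le n(m+\beta)$ and the average error probability is at most $\eps$. In a \emph{feedback code}, $A_i$ may also depend on $T_1^{i-1}$.
\end{defi}

\begin{defi}
For $\beta>0$, let $c(\beta)$ be the supremum of those $R$ for which there are $(n,M_n,\beta,\eps_n)$-codes with $\liminf_n\frac1n\log M_n\ge R$ and $\eps_n\to0$. Define $\cF(\beta)$ in the same way with feedback codes. For $0<\lambda<\mu$, the \emph{capacities at output rate $\lambda$} are
\[
C(\lambda)=\lambda\,c(1/\lambda-m),\qquad \CF(\lambda)=\lambda\,\cF(1/\lambda-m).
\]
The \emph{capacities} are $C=\sup_\lambda C(\lambda)$ and $\CF=\sup_\lambda\CF(\lambda)$.
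\end{defi}

With feedback the transmitter can choose each idle time, so that it faces the memoryless channel $D=W+S$ with a mean constraint. Thus, as shown in~\cite{AV,BA},
\begin{equation}\label{feedback}
\cF(\beta)=\sup_{W:\ \EE W\le\beta}h(W+S)-h(S),
\end{equation}
where $W$ is $\T$-valued and independent of $S$.

We compare $c(\beta)$ with two information capacities. The \emph{Shannon capacity} is
\[
c_{\mathrm{Shannon}}(\beta)=\lim_{n\to\infty}c_n(\beta),\qquad
c_n(\beta)=\frac1n\sup\{I(A;D_1^n):\EE T_n\le n(m+\beta)\}.
\]
To define the second, put $\sigma_xa=((a_{j+1}-x)^+)_{j\ge1}$. Then $\sigma_{D_1}A$ lists the remaining arrivals as seen from the first departure, and it produces the interdeparture times $D_2,D_3,\dots$. We call $A$ \emph{stationary} if $\sigma_{D_1}A$ has the same law as $A$. In that case $(W_i)$ and $(D_i)$ are stationary processes. If also $\EE A_1<\infty$, then~\eqref{mi} and subadditivity show that
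\[
\mathcal I(A)=\lim_{k\to\infty}\frac1kI(A;D_1^k)=\inf_{k}\frac1kI(A;D_1^k)
\]
exists. The \emph{stationary capacity} is
\[
\cS(\beta)=\sup\{\mathcal I(A):A\text{ stationary},\ \EE A_1\le\beta\}.
\]

\begin{defi}
The service time is \emph{shifted memoryless} if, for some $x_0\in\T$, the variable $S-x_0$ is exponential (in continuous time) or satisfies $\Pr(S-x_0=j)=(1-\theta)\theta^j$, $j\ge0$, for some $\theta\in[0,1)$ (in discrete time).
\end{defi}

\section{Main Results}\label{main}
The following theorem answers the feedback question.

\begin{thm}\label{feedbackthm}
If $S$ is shifted memoryless, then $C(\lambda)=\CF(\lambda)$ for all $\lambda\in(0,\mu)$. Otherwise $C(\lambda)<\CF(\lambda)$ for all $\lambda\in(0,\mu)$.
\end{thm}

The strict inequality survives optimization over the output rate.

\begin{corollary}\label{overall}
$C=\CF$ if and only if $S$ is shifted memoryless.
\end{corollary}

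Theorem~\ref{feedbackthm} rests on the next result, which is the analogue for queues of the first equalities in the main theorem of~\cite{LT}.

\begin{thm}\label{stationarythm}
For every $\beta>0$, the limit defining $c_{\mathrm{Shannon}}(\beta)$ exists and
\[
c(\beta)=c_{\mathrm{Shannon}}(\beta)=\cS(\beta).
\]
The supremum defining $\cS(\beta)$ is attained, and $c$ is continuous on $(0,\infty)$.
\end{thm}

\begin{remark}
The right side of~\eqref{feedback} is the standard upper bound on the capacity without feedback~\cite{AV,BA}. Theorem~\ref{feedbackthm} therefore identifies all queues for which this bound is tight. Our proof uses compactness and does not estimate the size of the gap.
\end{remark}

\section{Preliminaries}\label{property}
The first lemma lets us assume that $0$ lies in the support of $S$.

\begin{lemma}\label{shiftlemma}
Let $S$ be nonconstant and let $x_0$ be the smallest point of its support. Replacing $S$ by $S-x_0$ changes neither $c(\beta)$ nor $\cF(\beta)$.
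\end{lemma}
\begin{proof}
See Appendix~\ref{shiftproof}.
\end{proof}

The next lemma is a standard semicontinuity property.

\begin{lemma}\label{usc}
Let $X^{(n)}$ be random vectors in $\T^k$ whose coordinates have uniformly bounded means. If $X^{(n)}\to X$ in distribution, then $\limsup_nh(X^{(n)})\le h(X)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{uscproof}.
\end{proof}

We also need the Kuhn--Tucker conditions for~\eqref{feedback} and some of their consequences.

\begin{lemma}\label{kkt}
Fix $\beta>0$.
\begin{itemize}
\item[(i)] The supremum in~\eqref{feedback} is attained. Every maximizer $W$ has mean $\beta$, and the density $g$ of $W+S$ is the same for all maximizers. Moreover $\cF(\beta)>0$, and $\cF(b)\to0$ as $b\downarrow0$.
\item[(ii)] There is $s>0$ such that
\begin{equation}\label{kktineq}
-\int f(x)\log g(x+w)\,dx\le h(g)+s(w-\beta)\qquad\text{for all }w\in\T .
\end{equation}
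Equality holds almost surely under the law of any maximizer.
\item[(iii)] $\int f(x)|\log g(x+w)|\,dx=O(1+w)$ uniformly in $w\in\T$, and $\int e^{sx}g(x)\,dx=\infty$.
\item[(iv)] If $0$ lies in the support of $S$, then $g>0$ almost everywhere on $\T$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{kktproof}.
\end{proof}

The following lemma says that the queue, although noisy, is injective on distributions.

\begin{lemma}\label{injective}
Suppose that $0$ lies in the support of $S$. Then the law of $(D_i)_{i\ge1}$ determines the law of the input.
\end{lemma}
\begin{proof}
See Appendix~\ref{injectiveproof}.
\end{proof}

Finally, we will have to undo certain convolutions. Call a finite measure $\pi$ on $\T$ with finite first moment \emph{monotone} if it has the following form. In continuous time, $\pi=p\delta_0+v(t)\,dt$ with $p>0$ and $v\ge0$ nonincreasing on $(0,\infty)$. In discrete time, $\pi(\{0\})>\pi(\{1\})\ge\pi(\{2\})\ge\cdots$.

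\begin{lemma}\label{inverse}
If $\pi$ is monotone, then there is a signed measure $\pi^{-1}$ on $\T$ with $\pi*\pi^{-1}=\delta_0$ and $\int(1+t)\,|\pi^{-1}|(dt)<\infty$. It is absolutely continuous with respect to $\delta_0+dt$.
\end{lemma}
\begin{proof}
See Appendix~\ref{inverseproof}.
\end{proof}

\section{Proofs of the Main Results}\label{proof}

\subsection{Proof of Theorem~\ref{stationarythm}}
\begin{proof}
A stationary input with $\EE A_1\le\beta$ has $\EE T_n\le n(m+\beta)$. Hence $\cS(\beta)\le c_n(\beta)$ for every $n$. Fano's inequality gives $c(\beta)\le\limsup_nc_n(\beta)$. Mixtures of stationary inputs are stationary and entropy is concave, so $\cS$ is concave. It is also finite, and therefore continuous on $(0,\infty)$. It remains to prove the two statements below.

\medskip
{\bf Proof that some stationary input with $\EE A_1\le\beta$ has $\mathcal I(A)\ge\limsup_nc_n(\beta)$.}
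Along a subsequence of $n$, choose inputs with $\EE T_n\le n(m+\beta)$ such that $I_n=I(A;D_1^n)$ satisfies $I_n/n\to c^*=\limsup_nc_n(\beta)$. We may take $A_i=A_n$ for $i>n$, so that $W_i=0$ for $i>n$. Let $J$ be uniform on $\{0,\dots,n-1\}$ and independent of everything else, and define the randomly shifted input
\[
\tilde A^{(n)}=\big((A_{J+j}-T_J)^+\big)_{j\ge1}.
\]
It is independent of the i.i.d.\ sequence $(S_{J+i})_{i\ge1}$, and with these service times it produces the interdeparture times $(D_{J+i})_{i\ge1}$.

For every $i\ge1$ we have $\EE W_{J+i}\le\frac1n\sum_{l\le n}\EE W_l\le\beta$. Hence $\EE\tilde A^{(n)}_1\le\beta$ and $\EE\tilde A^{(n)}_j\le j(m+\beta)$. So along a further subsequence, $\tilde A^{(n)}$ converges in distribution, in the product topology, to an input $\tilde A$ with $\EE\tilde A_1\le\beta$. Let $\tilde D$ be the interdeparture process of $\tilde A$.

Applying $\sigma_{D_{J+1}}$ to $\tilde A^{(n)}$ amounts to replacing $J$ by $J+1$, which changes its law by at most $1/n$ in total variation. The queue recursion and $\sigma$ are continuous. Therefore $\tilde A$ is stationary, and $D_{J+1}^{J+k}\to\tilde D_1^k$ in distribution for each $k$.

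Put $e_l=h(D_l|D_1^{l-1})-h(S)$. Then $e_l\ge0$ and $\sum_{l\le n}e_l=I_n$. For $l\le n$ we also have $e_l\le\log(e(1+n(m+\beta)))-h(S)=O(\log n)$. For fixed $k$,
\begin{align*}
h(D_{J+1}^{J+k})-kh(S)
&\stackrel{(a)}{\ge}\frac1n\sum_{j=0}^{n-1}\big(h(D_{j+1}^{j+k})-kh(S)\big)\\
&\stackrel{(b)}{\ge}\frac1n\sum_{i=1}^k\sum_{j=0}^{n-1}e_{j+i}\ \ge\ \frac{kI_n}{n}-O\Big(\frac{\log n}{n}\Big),
\end{align*}
where $(a)$ is the concavity of entropy and $(b)$ uses the chain rule and further conditioning. Lemma~\ref{usc} now gives $h(\tilde D_1^k)-kh(S)\ge kc^*$ for all $k$. Thus $\mathcal I(\tilde A)\ge c^*$.

\medskip
{\bf Proof of $\cS(\beta)\le c(\beta)$.}
By the continuity of $\cS$, it suffices to show that $\mathcal I(A)\le c(\beta)$ for a stationary input with $\EE A_1\le\beta-3\gamma$, where $\gamma>0$. Fix $n\ge1/\gamma$. Call $X=A_1^n$ a \emph{pattern}, and let $Y$ be the vector of its $n$ departure times from an empty queue. Assign to the pattern the duration
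\[
\tau=\tau(X)=\big\lceil\EE[Y_n|X]+\gamma n\big\rceil .
\]
Then $\EE\tau\le n(m+\beta-\gamma)$. Revealing $\tau$ costs at most its entropy, so
\begin{equation}\label{side}
\bar I:=I(X;Y|\tau)\ge n\mathcal I(A)-\log\big(e(1+n(m+\beta))\big).
\end{equation}

Let $\zeta=Y_n-\EE[Y_n|X]$. The variable $Y_n$ is a $1$-Lipschitz function of each service time. Truncating the service times at a level $K$ and applying the Efron--Stein inequality given $X$, we get $\EE|\zeta|\le2n\EE(S-K)^++K\sqrt n$. Hence $\delta_n:=\EE|\zeta|/(\gamma n)\to0$ as $n\to\infty$.

Form a random codeword from $k$ independent patterns $X^{(1)},\dots,X^{(k)}$ by launching pattern $j$ at time $t_j=\tau_1+\dots+\tau_{j-1}$, where $\tau_i=\tau(X^{(i)})$. The arrival times are nondecreasing because the last arrival of a pattern is at most its duration. Let $Y^{(j)}$ and $\zeta_j$ be the copies of $Y$ and $\zeta$ computed from pattern $j$ and its own service times. Let $B_j=(T_{(j-1)n}-t_j)^+$ be the backlog that this pattern meets. Its actual departures are $t_j+Y^{(j)}$ if $B_j=0$, and in general they are later than this by at most $B_j$. Therefore $B_1=0$ and
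\[
B_{j+1}\le(B_j+\zeta_j-\gamma n)^+ .
\]
Extend $(\zeta_j)$ to a two-sided i.i.d.\ sequence. Then
\[
B_j\le B_j^*:=\sup_{l\ge0}\sum_{i=j-l}^{j-1}(\zeta_i-\gamma n).
\]
The process $(B^*_j)$ is stationary and ergodic, and $\Pr(B_j^*>0)\le\delta_n$ by the maximal ergodic inequality. So, as $k\to\infty$, the fraction of $j\le k$ with $B_j>0$ is almost surely at most $\delta_n+o(1)$. Moreover $\EE B_{k+1}\le\EE\max_{0\le l\le k}\sum_{i=1}^l\zeta_i=o(k)$, and hence
\begin{equation}\label{time}
\EE T_{kn}\le kn(m+\beta-\gamma)+o(k).
\end{equation}

Let $L(y|x)$ be the conditional density of $Y$ given $X=x$, and put $\bar L(y|t)=\EE[L(y|X)\,|\,\tau=t]$. Define $\iota(x,y)=\log\big(L(y|x)/\bar L(y|\tau(x))\big)$, with the value $-\infty$ when the denominator is $0$ or $\infty$. The decoder gives each codeword the score
\[
\sum_{j:\ T_{(j-1)n}\le t_j}\iota\big(X^{(j)},\,T_{(j-1)n+1}^{jn}-t_j\big),
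\]
computed with that codeword's own patterns and launch times. For a codeword independent of the output, the exponential of the score has conditional mean at most $1$ given the output and the codeword's durations. So its score exceeds $k\theta$ with probability at most $e^{-k\theta}$.

For the transmitted codeword the score is $\sum_j\one\{B_j=0\}\iota_j$. Here the $\iota_j=\iota(X^{(j)},Y^{(j)})$ are i.i.d.\ and integrable with mean $\bar I$, and $B_j$ is determined by the earlier blocks. Splitting $\iota_j-\bar I$ into a bounded centered part and a centered part of small $L^1$ norm shows that $\sum_j\one\{B_j=0\}(\iota_j-\bar I)=o(k)$ in probability. Thus, for any $\theta<(1-\delta_n)\bar I$, the score exceeds $k\theta$ with probability tending to $1$.

It follows that, for $0<\theta'<(1-\delta_n)\bar I$, a random code with $\lceil e^{k\theta'}\rceil$ codewords has vanishing average error under threshold decoding. By~\eqref{time} and Markov's inequality, with probability bounded away from zero the code also has mean completion time at most $kn(m+\beta-\gamma/2)$. So some code has both properties. Lengths not divisible by $n$ are handled by appending fewer than $n$ dummy packets. Hence $c(\beta)\ge(1-\delta_n)\bar I/n$. Using~\eqref{side} and letting $n\to\infty$ gives $c(\beta)\ge\mathcal I(A)$.
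\end{proof}

\subsection{Proof of Theorem~\ref{feedbackthm}}
\begin{proof}
If $S$ is constant, which our assumptions allow only in discrete time, then the transmitter knows the departure times and feedback is useless. For exponential service, and for geometric service on $\{1,2,\dots\}$, the equality $c=\cF$ is proved in~\cite{AV} and~\cite{BA}. Lemma~\ref{shiftlemma} extends it to all shifted memoryless service times.

Conversely, suppose that $S$ is nonconstant and that $c(\beta)=\cF(\beta)$ for some $\beta>0$. By Lemma~\ref{shiftlemma} we may assume that $0$ lies in the support of $S$. Let $g$ and $s$ be as in Lemma~\ref{kkt}. We show that $f(x)$ is proportional to a decreasing exponential on $\T$.

\medskip
{\bf Step 1: the departures are i.i.d.}
Theorem~\ref{stationarythm} provides a stationary input $A$ with $\EE A_1\le\beta$ and $h(D_1^k)\ge kh(g)$ for every $k$. Each $W_i$ is independent of $S_i$ and has mean at most $\beta$, so $h(D_i)\le h(g)$. Equality must therefore hold in
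\[
h(D_1^k)\le\sum_{i\le k}h(D_i)\le kh(g).
\]
Thus the $D_i$ are i.i.d.\ with density $g$, and $A_1=W_1$ is a maximizer in~\eqref{feedback}. In particular $\EE A_1=\beta$.

Put $A'=\sigma_{D_1}A$, and condition on an event $\{D_1\in\mathcal B\}$ of positive probability. Under this conditioning, $A'$ is still independent of $S_2,S_3,\dots$, and its interdeparture times $D_2,D_3,\dots$ are still i.i.d.\ with density $g$. By Lemma~\ref{injective} its conditional law is the law of $A$. That is,
\begin{equation}\label{renew}
A'\text{ is independent of }D_1\text{ and has the same law as }A .
\end{equation}

\medskip
{\bf Step 2: the initial queue length is geometric.}
Let $p=\Pr(A_1=0)$. We have $p<1$ because $\beta>0$. By Lemma~\ref{kkt}(iv), $\Pr(D_1\le\eps)>0$ for every $\eps>0$.

Suppose that $p=0$. Then $A'_1>0$, that is, $A_2-A_1>S_1$ almost surely. Choose $b>0$ with $\Pr(S\ge b)>0$. By independence, $A_2-A_1\ge b$ almost surely. So $A_1'\ge b/2$ on the event $\{D_1\le b/2\}$, and~\eqref{renew} gives $A_1\ge b/2$ almost surely. This contradicts $\Pr(D_1\le b/4)>0$. Hence $0<p<1$.

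Next, $\Pr(D_1\le\eps,A_1=0)=p\Pr(S\le\eps)$, while
\[
\Pr(D_1\le\eps,A_1>0)\le\Pr(0<A_1\le\eps)\Pr(S\le\eps)=o(\Pr(S\le\eps))\qquad(\eps\downarrow0).
\]
Let $H$ be a bounded uniformly continuous function of finitely many coordinates. By~\eqref{renew},
\[
\EE H(A)=\EE[H(A')\,|\,D_1\le\eps]\longrightarrow\EE[H(A_2,A_3,\dots)\,|\,A_1=0]\qquad(\eps\downarrow0).
\]
So, given $A_1=0$, the sequence $(A_2,A_3,\dots)$ has the law of $A$. Iterating, we find that $A$ consists of $Q$ zeros followed by a positive sequence $\Phi=(\Phi_1,\Phi_2,\dots)$, where
\begin{equation}\label{geom}
\Pr(Q\ge k)=p^k\quad(k\ge0),\qquad Q\text{ and }\Phi\text{ are independent}.
\end{equation}
Also $\Phi_j\to\infty$ almost surely, because $T_n\le A_n+\sum_{i\le n}S_i$ and $T_n/n\to m+\beta>m$.

\medskip
{\bf Step 3: $g$ is an exponential tilt of $f$.}
For $x\in\T$ define
\[
N(x)=\#\{j:\Phi_j\le x\},\qquad \Phi^x=(\Phi_{N(x)+j}-x)_{j\ge1},\qquad u(x)=\EE\,p^{-N(x)}\in[1,\infty].
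\]
The sequence $A'$ consists of $Q'=Q+N(D_1)-1$ zeros followed by $\Phi^{D_1}$. Let $G$ be measurable with $0\le G\le1$, let $\mathcal B\subset\T$ be a Borel set, and let $k\ge0$. We compute
\[
p^{-k}\,\EE\big[\one\{D_1\in\mathcal B,\ Q'\ge k\}\,G(\Phi^{D_1})\big]
\]
in two ways. By~\eqref{renew} and~\eqref{geom} it equals $\EE G(\Phi)\int_{\mathcal B}g$. On the other hand, if $Q\ge1$ then $D_1=S_1$. Given $\Phi$ and $S_1=x$, the event $\{Q\ge1,\ Q'\ge k\}$ has probability
\[
p^{\max(1,\,k+1-N(x))}=p^{\,k+1-\min(k,N(x))}.
\]
Hence
\begin{equation}\label{twoways}
\EE G(\Phi)\int_{\mathcal B}g(x)\,dx=p\int_{\mathcal B}f(x)\,\EE\big[p^{-\min(k,N(x))}G(\Phi^x)\big]\,dx+r_k,
\end{equation}
where $r_k\ge0$ is the contribution of $\{Q=0\}$. On that event $Q'\ge k$ means $N(D_1)\ge k+1$. So, if $\mathcal B\subset[0,x_1]$, then
\begin{equation}\label{rem}
r_k\le p^{-k}\Pr(N(x_1)>k)\le\EE\big[p^{-N(x_1)}\one\{N(x_1)>k\}\big].
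\end{equation}

Taking $G=1$, $\mathcal B=\T$ and $k\to\infty$ in~\eqref{twoways} gives $p\int fu\le1$. Since $\Pr(S>0)>0$, there is $x_1>0$ with $u(x_1)<\infty$. For any such $x_1$, the bound~\eqref{rem} tends to zero as $k\to\infty$. Therefore, for each $G$ and almost every $x\le x_1$,
\[
g(x)\,\EE G(\Phi)=p\,f(x)\,\EE\big[p^{-N(x)}G(\Phi^x)\big].
\]
The case $G=1$, together with $g>0$, shows that $f>0$ almost everywhere on $\T\cap[0,x_1]$. Dividing by this case, we obtain for almost every $x\le x_1$
\begin{equation}\label{eigen}
g(x)=p\,u(x)f(x),\qquad \EE\big[p^{-N(x)}G(\Phi^x)\big]=u(x)\,\EE G(\Phi).
\end{equation}
By monotone convergence,~\eqref{eigen} extends to all measurable $G\ge0$.

Apply~\eqref{eigen} with $G(\Phi)=p^{-N(y)}$ for each rational $y\in\T$. This gives
\begin{equation}\label{mult}
u(x+y)=u(x)u(y)\qquad\text{for almost every $x\le x_1$ and all rational $y\in\T$}.
\end{equation}
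Fix one such $x>0$ and a rational $y_0\in\T\cap(0,x]$. As $u$ is nondecreasing, $u(y+y_0)\le u(x)u(y)$ for rational $y$, and so $u(jy_0)\le u(x)^j<\infty$ for all $j$. Thus $u$ is finite everywhere, and $x_1$ may be taken arbitrarily large in~\eqref{eigen} and~\eqref{mult}. By dominated convergence $u$ is right-continuous, so~\eqref{mult} holds for all $x,y\in\T$. Hence $u(x)=e^{\kappa x}$ for some $\kappa\ge0$, and
\begin{equation}\label{tilt}
g(x)=p\,e^{\kappa x}f(x)>0\qquad\text{for almost every }x\in\T .
\end{equation}
Since $f$ and $g$ are probability densities and $p<1$, we have $\kappa>0$.

\medskip
{\bf Step 4: the law of the idle time.}
For $j\ge1$ let $\pi_j(dt)=e^{-j\kappa t}\Pr(A_1\in dt)$. We claim that each $\pi_j$ is monotone. It is enough to treat $j=1$.

Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$. Apply~\eqref{eigen} with $G(\Phi)=e^{-\kappa\Phi_1}\varphi(\Phi_1)$, and keep only the event $\{N(x)=0\}$ on the left. The law of $A_1$ restricted to $(0,\infty)$ is $1-p$ times that of $\Phi_1$, so we get
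\[
\int\varphi(t-x)\,\pi_1(dt)\le\int\varphi(t)\,\pi_1(dt).
\]
This holds for almost every $x\in\T$, and hence for all $x\in\T$ by continuity. Thus $\pi_1(\mathcal B+x)\le\pi_1(\mathcal B)$ for Borel sets $\mathcal B\subset(0,\infty)$.

In continuous time, it follows that $t\mapsto\pi_1((t,\infty))$ is midpoint convex. Being monotone, it is convex, so $\pi_1$ has a nonincreasing density on $(0,\infty)$. In discrete time, it follows that $\pi_1(\{t\})$ is nonincreasing for $t\ge1$. In that case we also have
\[
e^\kappa=u(1)\ge1+(1/p-1)\Pr(\Phi_1=1)=1+\Pr(A_1=1)/p,
\]
which gives $\pi_1(\{1\})\le p(1-e^{-\kappa})<p=\pi_1(\{0\})$. This proves the claim.

Next, $A_1$ is unbounded. Indeed, by~\eqref{tilt},
\[
p\,\EE e^{(\theta+\kappa)S}=\EE e^{\theta D_1}=\EE e^{\theta S}\,\EE e^{\theta A_1}\qquad(\theta\ge0).
\]
If $A_1$ were bounded, induction would give $\EE e^{j\kappa S}<\infty$ for all $j$. Then $\EE e^{sD_1}<\infty$, contrary to Lemma~\ref{kkt}(iii).

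A nonincreasing density with unbounded support is positive everywhere. So $\delta_0+dt$ is absolutely continuous with respect to the law of the maximizer $A_1$. By Lemma~\ref{kkt}(ii), equality holds in~\eqref{kktineq} at $w=0$ and at almost every $w$. With
\[
\ell(x)=\log g(x)+sx+h(g)-s(m+\beta),
\]
this says that
\begin{equation}\label{harmonic}
\int f(x)\,\ell(x+w)\,dx=0\qquad\text{for $w=0$ and for almost every }w\in\T .
\end{equation}

\medskip
{\bf Step 5: deconvolution.}
Let $f_j(x)=e^{-j\kappa x}f(x)$ for $j\ge0$. The density $g$ is the convolution of $f$ with the law of $A_1$. Multiplying this relation by $e^{-j\kappa x}$ and using~\eqref{tilt}, we get $f_j*\pi_j=p\,f_{j-1}$ for $j\ge1$. By Lemma~\ref{inverse},
\[
f_j=f*\rho_j,\qquad \rho_j=p^j\,\pi_1^{-1}*\cdots*\pi_j^{-1}.
\]
The signed measure $\rho_j$ is absolutely continuous with respect to $\delta_0+dt$ and satisfies $\int(1+w)|\rho_j|(dw)<\infty$. Lemma~\ref{kkt}(iii) therefore justifies Fubini's theorem, and~\eqref{harmonic} gives
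\[
\int e^{-j\kappa x}f(x)\ell(x)\,dx=\int\rho_j(dw)\int f(x)\,\ell(x+w)\,dx=0\qquad(j\ge1).
\]
The left side also vanishes for $j=0$, by~\eqref{harmonic} at $w=0$.

So the image of the finite signed measure $f(x)\ell(x)\,dx$ under the injective map $x\mapsto e^{-\kappa x}\in(0,1]$ has all its moments equal to zero. By the Weierstrass theorem this measure is zero. Since $f>0$, we conclude that $\ell=0$ almost everywhere. Thus $g(x)$ is proportional to $e^{-sx}$, and by~\eqref{tilt}, $f(x)$ is proportional to $e^{-(s+\kappa)x}$.

We have shown that equality at a single $\beta$ forces $S$ to be shifted memoryless. As $c\le\cF$ always holds, the theorem follows.
\end{proof}

\subsection{Proof of Corollary~\ref{overall}}
\begin{proof}
If $S$ is shifted memoryless, then $C=\CF$ by Theorem~\ref{feedbackthm}. Conversely, suppose that $C=\CF$. This number is positive by Lemma~\ref{kkt}(i). We have
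\[
\frac{c(\beta)}{m+\beta}\le\frac{\cF(\beta)}{m+\beta}\le\frac{\log(e(1+m+\beta))-h(S)}{m+\beta}.
\]
The middle term tends to zero as $\beta\to\infty$ by this bound, and as $\beta\to0$ by Lemma~\ref{kkt}(i). Since $c$ is continuous, $C=C(\lambda)$ for some $\lambda\in(0,\mu)$. Then $C(\lambda)=\CF\ge\CF(\lambda)$, and Theorem~\ref{feedbackthm} shows that $S$ is shifted memoryless.
\end{proof}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{shiftlemma}}\label{shiftproof}
The assertion for $\cF$ is clear from~\eqref{feedback}. For $c$, put $S_i'=S_i-x_0$ and $T_i'=T_i-ix_0$. Then
\[
T_i'=\max\big(T_{i-1}',\,A_i-(i-1)x_0\big)+S_i'.
\]
For $j<i$ we have $T'_{i-1}\ge A_j-(j-1)x_0$. So the recursion is unchanged if $A_i-(i-1)x_0$ is replaced by
\[
\hat A_i=\max_{j\le i}\big(A_j-(j-1)x_0\big),
\]
which is a nondecreasing sequence in $\T$. Conversely, any input $\hat A$ for the service time $S-x_0$ arises in this way from $A_i=\hat A_i+(i-1)x_0$. The two queues have the same idle times, and their departure times determine each other. The constraint $\EE T_n\le n(m+\beta)$ reads $\sum_{i\le n}\EE W_i\le n\beta$ for both. Thus codes for the two queues correspond, with the same parameters. \qed

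\section{Proof of Lemma~\ref{usc}}\label{uscproof}
Write $|x|$ for the sum of the coordinates of $x$, and choose $K$ with $\EE|X^{(n)}|\le K$ for all $n$. For $t>0$ let $P_t$ be the law on $\T^k$ with density $e^{-t|x|}/Z_t$. Every $X$ with $\EE|X|<\infty$ satisfies
\[
h(X)=-D(P_X\|P_t)+t\,\EE|X|+\log Z_t .
\]
Relative entropy is lower semicontinuous under convergence in distribution. Hence $\limsup_nh(X^{(n)})\le h(X)+tK$. Now let $t\downarrow0$. \qed

\section{Proof of Lemma~\ref{kkt}}\label{kktproof}
{\bf Proof of (i).} The feasible laws form a weakly compact set, so a maximizer exists by Lemma~\ref{usc}. The output density is unique by the strict concavity of entropy. The function $\cF$, extended by $\cF(0)=0$, is concave and nondecreasing. It is unbounded because $h(W+S)\ge h(W)$. Hence it is strictly increasing, so $\cF(\beta)>0$ and every maximizer has mean $\beta$. As $b\downarrow0$, the outputs of the maximizers converge in distribution to $S$, and Lemma~\ref{usc} gives $\cF(b)\to0$.

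\medskip
{\bf Proof of (ii).} Let $s>0$ be a supergradient of $\cF$ at $\beta$. Fix $w\in\T$, and put $f^w=f(\cdot-w)$ and $g_t=(1-t)g+tf^w$ for $0<t<1$. The density $g_t$ is the output of an idle time with mean $\beta+t(w-\beta)$. Therefore
\[
h(g)+st(w-\beta)\ge h(g_t)\ge(1-t)h(g)+t\,h(S)+t\,D(f^w\|g_t).
\]
Subtract $h(g)$, divide by $t$, and let $t\downarrow0$. Lower semicontinuity yields
\begin{equation}\label{div}
D(f^w\|g)\le h(g)-h(S)+s(w-\beta),
\end{equation}
which is~\eqref{kktineq}. Under the law of a maximizer, both sides of~\eqref{div} have mean $h(g)-h(S)$. So equality holds almost surely.

\medskip
{\bf Proof of (iii).} Since $m$ and $h(S)$ are finite, $\int f|\log f|<\infty$. The negative part of $f^w\log(f^w/g)$ has integral at most $1$. Hence
\[
\int f(x)|\log g(x+w)|\,dx\le\int f|\log f|+D(f^w\|g)+2=O(1+w)
\]
by~\eqref{div}. Next, Jensen's inequality and~\eqref{kktineq} give $e^{sw}\,\EE g(S+w)\ge e^{s\beta-h(g)}$ for all $w\in\T$. Integrating over $w$,
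\[
\infty=\int e^{sw}\,\EE g(S+w)\,dw\le\int e^{sx}g(x)\,dx .
\]

{\bf Proof of (iv).} Let $\mathcal Z=\{x\in\T:g(x)=0\}$. By~\eqref{div}, $\int_{\mathcal Z}f(x-w)\,dx=0$ for every $w\in\T$. Integrating over $w$ gives $\int_{\mathcal Z}\Pr(S\le x)\,dx=0$. The integrand is positive almost everywhere on $\T$, so $\mathcal Z$ is a null set. \qed

\section{Proof of Lemma~\ref{injective}}\label{injectiveproof}
We use the Titchmarsh convolution theorem~\cite{Tit} in the following form: if $\alpha$ and $\alpha'$ are nonzero finite signed measures on $[0,\infty)$, then
\[
\inf\operatorname{supp}(\alpha*\alpha')=\inf\operatorname{supp}\alpha+\inf\operatorname{supp}\alpha'.
\]
(The version for measures follows from the version for functions by mollification.) As $0$ lies in the support of $S$, it follows that the restriction of $\alpha*P_S$ to $[0,t]$ determines the restriction of $\alpha$ to $[0,t)$.

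Fix $k$. For $0\le j\le k$ define
\[
Z_j=(T_1,\dots,T_j,\ A_{j+1}\vee T_j,\dots,A_k\vee T_j).
\]
Then $Z_k=T_1^k$ and $Z_0=A_1^k$. It suffices to show that the law of $Z_j$ determines that of $Z_{j-1}$.

Take real numbers $0\le t_1<\dots<t_k$ and put $t_{k+1}=\infty$. Let $V=A_j\vee T_{j-1}$ and
\[
\mathcal E=\{T_i\le t_i\text{ for }i<j,\ \ A_i\le t_i\text{ for }j<i\le k\}.
\]
We have $T_j=V+S_j$, and $S_j$ is independent of $(V,\one_{\mathcal E})$. So the measure $\Pr(\mathcal E,\,T_j\in\cdot)$ is the convolution of $\Pr(\mathcal E,\,V\in\cdot)$ with $P_S$.

On $\{T_j\le t_{j+1}\}$ and for $i>j$, the condition $A_i\le t_i$ is equivalent to $A_i\vee T_j\le t_i$. Hence the law of $Z_j$ determines $\Pr(\mathcal E,\,T_j\in\cdot)$ on $[0,t_{j+1}]$. By Titchmarsh's theorem it determines $\Pr(\mathcal E,\,V\le t_j)$. Since $T_{j-1}\le V$, this probability is the distribution function of $Z_{j-1}$ at $(t_1,\dots,t_k)$. The coordinates of $Z_{j-1}$ are nondecreasing, so by right-continuity these values determine its law. \qed

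\section{Proof of Lemma~\ref{inverse}}\label{inverseproof}
{\bf Continuous time.} Write $v(t)=\Pi((t,\infty))$ almost everywhere, for a measure $\Pi$ on $(0,\infty)$ with $\int t\,\Pi(dt)=\int v<\infty$. For $\operatorname{Re}z\ge0$, the Laplace transform $\hat\pi$ satisfies
\[
z\hat\pi(z)=pz+\int(1-e^{-zt})\,\Pi(dt).
\]
Suppose that the right side vanishes. All its terms have nonnegative real part, so $\operatorname{Re}(1-e^{-zt})=0$ for $\Pi$-almost every $t$. Since $|e^{-zt}|\le1$, this gives $e^{-zt}=1$ for these $t$. Then $pz=0$, that is, $z=0$. As $\hat\pi(0)>0$, the function $\hat\pi$ has no zero in the closed right half-plane.

The Paley--Wiener theorem~\cite[Chapter~2, Theorem~4.1]{GLS} states that if $k\in L^1[0,\infty)$ and $1+\hat k$ has no zero in that half-plane, then $\delta_0+k$ has a convolution inverse $\delta_0+r$ with $r\in L^1[0,\infty)$. Applying it to $k=v/p$ gives $\pi^{-1}$.

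\medskip
{\bf Discrete time.} We use the Enestr\"om--Kakeya argument. With $v_t=\pi(\{t\})$ and $|z|\le1$,
\[
(1-z)\sum_{t\ge0}v_tz^t=\sum_{t\ge1}(v_{t-1}-v_t)(1-z^t).
\]
All terms on the right have nonnegative real part, and the first has positive real part unless $z=1$. At $z=1$ the series $\sum_tv_tz^t$ is positive. So it has no zero in the closed unit disc. By Wiener's lemma its reciprocal has absolutely summable Taylor coefficients, and these define $\pi^{-1}$.

\medskip
{\bf The first moment.} In both cases, multiplying $\pi*\pi^{-1}=\delta_0$ by $t$ gives $(t\pi)*\pi^{-1}+\pi*(t\pi^{-1})=0$ as locally finite measures on $\T$. Hence $t\pi^{-1}=-\pi^{-1}*\pi^{-1}*(t\pi)$, which has finite total variation. \qed

\begin{thebibliography}{99}
\bibitem{AV} V.~Anantharam and S.~Verd\'u, ``Bits through queues,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~4--18, 1996.

\bibitem{AT} L.~Aptel and A.~Tchamkerten, ``Bits through queues with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~6, 2020.

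\bibitem{BA} A.~S. Bedekar and M.~Azizo\u{g}lu, ``The information-theoretic capacity of discrete-time queues,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~2, pp.~446--461, 1998.

\bibitem{Burke} P.~J. Burke, ``The output of a queuing system,'' \emph{Operations Research}, vol.~4, no.~6, pp.~699--704, 1956.

\bibitem{Daley} D.~J. Daley, ``Queueing output processes,'' \emph{Adv. Appl. Probab.}, vol.~8, no.~2, pp.~395--415, 1976.

\bibitem{Dob} R.~L. Dobrushin, ``Shannon's theorems for channels with synchronization errors,'' \emph{Problemy Peredachi Informatsii}, vol.~3, no.~4, pp.~18--36, 1967.

\bibitem{Fei} A.~Feinstein, ``On the coding theorem and its converse for finite-memory channels,'' \emph{Information and Control}, vol.~2, no.~1, pp.~25--44, 1959.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans, \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

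\bibitem{LT} Y.~Li and V.~Y.~F. Tan, ``On the capacity of channels with deletions and states,'' arXiv preprint, November 2019.

\bibitem{ST} K.~R. Sahasranand and A.~Tchamkerten, ``Feedback increases the capacity of queues with bounded service times,'' arXiv preprint, 2023.

\bibitem{Tit} E.~C. Titchmarsh, ``The zeros of certain integral functions,'' \emph{Proc. London Math. Soc.} (2), vol.~25, pp.~283--302, 1926.
\end{thebibliography}

\end{document}
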